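\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\left\|#1\right\|_{*}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Dirichlet eigenfunctions of general L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundedness of Dirichlet eigenfunctions for the nonlocal operator given by an arbitrary symmetric L\'evy measure, assuming only that the spectrum is discrete. In bounded Lipschitz sets all eigenfunctions, and all weak solutions of semilinear problems with Lipschitz nonlinearity, are bounded, even if the heat kernel is a singular measure at all times. In convex sets they are continuous, and eigenfunctions satisfy a Bernstein inequality whose constants depend only on the dimension. In general open sets this fails: eigenfunctions are bounded in every bounded open set if and only if the singular part of the heat kernel decays faster than exponentially in time.
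\end{abstract}

\maketitle

\section{Introduction and Main results}

The Dirichlet eigenfunctions of $-\Delta$ in a bounded open set $\Omega\subset\R^N$ exist because $H^1_0(\Omega)$ embeds compactly into $L^2(\Omega)$. They are bounded because the Sobolev inequality makes De Giorgi's iteration work, and the shape of $\Omega$ plays no role in this. The same holds for the fractional Laplacian. For operators of order near zero the compact embedding persists \cite{JW}, but there is no embedding into $L^p$ with $p>2$. Feulefack and Jarohs \cite{FJ} showed that eigenfunctions are nevertheless bounded for a large class of kernels. This raises the question whether compactness alone implies boundedness.

We answer this question for all symmetric, translation invariant jump operators. Let $\nu$ be a symmetric Borel measure on $\R^N\setminus\{0\}$ such that
\begin{equation}\label{levy}
\int_{\R^N}\min\{1,|z|^\sigma\}\,\nu(dz)<\infty\quad\text{for some }\sigma\in(0,2].
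\end{equation}
With $\sigma=2$, every symmetric L\'evy measure is allowed. The operator $Iu(x)=p.v.\int(u(x)-u(x+z))\,\nu(dz)$ has the symbol $\psi(\xi)=\int(1-\cos(\xi\cdot z))\,\nu(dz)$ and the bilinear form
$$
b(u,v)=\frac12\iint(u(x+z)-u(x))(v(x+z)-v(x))\,\nu(dz)\,dx,\qquad b(u):=b(u,u).
$$
For $\Omega\subset\R^N$ open we put, as in \cite{FJ},
$$
\cD(\Omega):=\{u\in L^2(\R^N)\;:\;b(u)<\infty,\ u=0\text{ a.e. in }\R^N\setminus\Omega\},
$$
and we denote by $I_\Omega$ the associated self-adjoint operator in $L^2(\Omega)$. For bounded $\Omega$, its spectrum consists of eigenvalues $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\ldots\to\infty$, with orthonormal eigenfunctions $u_k$, if and only if
\begin{equation}\label{discrete}
\psi(\xi)\to\infty\quad\text{for }|\xi|\to\infty,
\end{equation}
see Lemma \ref{basic}. Let $X$ be the L\'evy process with $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and let $\mu_t$ be the law of $X_t$. Under \eqref{discrete}, all $\mu_t$ may be singular, see Section \ref{examples}.

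Our first result needs one of the following two conditions on $\Omega$.
\begin{itemize}
\item[(G1)] There is $\kappa>0$ such that $B_r(x)\setminus\overline\Omega$ contains a ball of radius $\kappa r$ for all $x\in\partial\Omega$ and $0<r\le1$.
\item[(G2)] The upper Minkowski dimension of $\partial\Omega$ is less than $N-\sigma$.
\end{itemize}
Bounded Lipschitz sets satisfy (G1). If \eqref{levy} holds for every $\sigma>0$, then (G2) only asks for dimension less than $N$. We call $y\in\partial\Omega$ \emph{regular} if $y+X$ almost surely leaves $\overline\Omega$ immediately.

\begin{thm}\label{main}
Assume \eqref{discrete}, and let $\Omega$ be a bounded open set satisfying (G1) or (G2). Let $f:\R^N\times\R\to\R$ satisfy, for some $L>0$ and $\alpha\in(0,1]$,
$$
|f(x,s)-f(y,t)|\le L\big(|s-t|+(1+|t|)|x-y|^\alpha\big).
$$
Then there is $C=C(\nu,\Omega,f)$ such that every $u\in\cD(\Omega)$ with
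$$
b(u,\varphi)=\int_\Omega f(x,u)\varphi\,dx\quad\text{for all }\varphi\in\cD(\Omega)
$$
satisfies $\|u\|_\infty\le C(1+\|u\|_2)$. In particular, all eigenfunctions of $I_\Omega$ are bounded. If $\Omega$ is convex or, more generally, if all its boundary points are regular, then $u\in C(\R^N)$.
\end{thm}

Boundedness of eigenfunctions was known in two situations. The first is $\nu=j\,dz$ with $j\notin L^1(\R^N)$. It is treated in \cite[Theorem 1.1]{FJ} for $j\in L^2_{loc}(\R^N\setminus\{0\})$ by means of the $\delta$-decomposition. Jarohs, Kassmann and Weth \cite{JKW} removed the square integrability, allowed measurable coefficients, and obtained interior continuity under further conditions on $j$. In the second situation $\psi$ grows at least logarithmically, so that $\mu_t$ has a bounded density for large $t$. This includes the singular measures of order $2s$ considered in \cite{FR,GR}. For arbitrary $\nu$, Rutkowski \cite{R} established well-posedness and maximum principles for the Poisson problem. The difficulty with eigenfunctions is that no maximum principle holds for $I-\lambda_k$.

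In convex sets our estimate is uniform in both the operator and the set. Let $H_\lambda$ be the spectral subspace of $I_\Omega$ for $[0,\lambda]$, and put $\psi_*(r):=\inf_{|\xi|\ge r}\psi(\xi)$.

\begin{thm}[Bernstein inequality]\label{bernstein}
Let $\vartheta\in(0,\frac12)$. There are $M,C,c>0$, depending only on $N$ and $\vartheta$, with the following property. Let $\nu$ be any symmetric L\'evy measure, let $\Omega$ be any bounded open convex set, and let $\lambda>0$ be such that $K:=\conv\{\psi\le M\lambda\}$ is bounded. Then
\begin{equation}\label{bern1}
\|u\|_\infty^2\le C|K|\,\|u\|_2^2\quad\text{for all }u\in H_\lambda.
\end{equation}
If $K\subset B_R$, then also, for all $u\in H_\lambda$ and $h\neq0$,
\begin{equation}\label{bern2}
\|u(\cdot+h)-u\|_\infty\le CR^{\frac N2}\bigg(\Big(\frac{\lambda}{\psi_*(1/|h|)}\Big)^{\vartheta}+(R|h|)^c\bigg)\|u\|_2.
\end{equation}
\end{thm}

An equivalent form of \eqref{bern1} is the pointwise Weyl bound $\sum_{\lambda_k\le\lambda}u_k^2\le C|K|$. In the whole space the corresponding quantity equals $(2\pi)^{-N}|\{\psi\le\lambda\}|$. To our knowledge, Theorem \ref{bernstein} is new also for measures with a density.

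The known results hold in all bounded open sets, so one may suspect that the geometric assumption in Theorem \ref{main} is technical. It is not, and we determine exactly for which operators it can be dropped. Let $m(t)$ be the mass of the singular part of $\mu_t$. Since $m(t+s)\le m(t)m(s)$, the limit in the next statement exists.

\begin{thm}\label{char}
Assume \eqref{discrete}. Then the following are equivalent.
\begin{enumerate}
\item $\lim_{t\to\infty}m(t)^{1/t}=0$.
\item For all $\lambda>0$, every nonnegative $v\in\cD(\R^N)$ with $b(v,\varphi)\le\lambda\int v\varphi\,dx$ for all nonnegative $\varphi\in\cD(\R^N)$ is bounded.
\item For every bounded open set $\Omega$, all eigenfunctions of $I_\Omega$ are bounded.
\end{enumerate}
If these statements fail, then there is a bounded open set, connected if $N\ge2$, whose first eigenvalue is simple and whose first eigenfunction is unbounded.
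\end{thm}

\begin{rem}
\begin{enumerate}
\item The unbounded eigenfunction, extended by zero, is a subsolution in every ball. Hence Theorem \ref{main} cannot be proved, even in a ball, by a method that uses only the subsolution property of $|u|$. This rules out the iterations of De Giorgi and Moser as well as the $\delta$-decomposition.
\item As in the differentiability proof of \cite{FJ}, we work with differences of $u$, so translation invariance is essential. We write the resolvent as a random translation followed by a random cut-off. After $k$ random translations the boundary of the cut-off is met with exponentially small probability, and this outweighs the exponential growth caused by the eigenvalue. The scheme is akin to the two-norm estimates of Doeblin--Fortet and Lasota--Yorke.
\end{enumerate}
\end{rem}

The method also gives a uniform expansion for the heat equation. For $\eta=1$ in $\Omega$ it is an expansion of the survival probability of $X$; see \cite{KMPW} for recent work on the large time behavior of killed L\'evy processes.

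\begin{cor}\label{heat}
Let $\nu$ and $\Omega$ be as in Theorem \ref{main}, let $\eta\in C^{0,1}_c(\R^N)$ and $\lambda>0$. Then there is $C>0$ such that
$$
\Big\|e^{-tI_\Omega}\eta-\sum_{\lambda_k\le\lambda}e^{-\lambda_kt}\langle\eta,u_k\rangle u_k\Big\|_\infty\le Ce^{-\lambda t}\quad\text{for }t\ge1.
$$
\end{cor}

\subsection{Examples}\label{examples}
\begin{enumerate}
\item In a set of diameter at most $D$, the logarithmic Laplacian \cite{CW} agrees, up to a factor and an additive constant, with the operator given by $\nu=1_{B_D}(z)|z|^{-N}dz$. Here \eqref{bern2} gives the modulus $|\log|h||^{-\vartheta}$. By the Hopf lemma of \cite{HLS}, no exponent $\vartheta>\frac12$ is possible. We do not obtain the endpoint $\vartheta=\frac12$.
\item In the appendix we construct a purely atomic $\nu$, satisfying \eqref{levy} for all $\sigma>0$, such that $\psi(\xi)\asymp\log\log|\xi|$ at infinity and $m\equiv1$. Its eigenfunctions are bounded whenever $\partial\Omega$ has upper Minkowski dimension less than $N$, but not in all bounded open sets. The kernel $1_{B_{1/2}}(z)|z|^{-N}/|\log|z||$ has the same energy space, and by \cite{FJ} its eigenfunctions are always bounded. So in general open sets boundedness is not a property of the energy space.
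\end{enumerate}

Section \ref{prelim} contains the representation of the resolvent, and Section \ref{layers} the geometric estimates. We prove boundedness in Section \ref{bdd}, continuity in Section \ref{cont}, and Theorem \ref{char} in Section \ref{unbdd}.

\medskip
\paragraph{Notation} We write $B_r=B_r(0)$, $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^N)$, and $\delta_hg=g(\cdot+h)-g$. For compact $F$ let $\Gamma_r(F)=\{x:\dist(x,\partial F)\le r\}$, with $\Gamma_r(\emptyset)=\emptyset$. We fix an even $\omega\in C^\infty_c(B_1)$ with $\omega\ge0$ and $\int\omega=1$, and put $\omega_\rho=\rho^{-N}\omega(\cdot/\rho)$. The semigroup and the resolvent of $I_\Omega$ are extended by zero to $L^2(\R^N\setminus\Omega)$.

\section{Preliminaries}\label{prelim}

\begin{lemma}\label{basic}
Let $\Omega\ne\emptyset$ be bounded and open. The embedding $\cD(\Omega)\subset L^2(\Omega)$ is compact if and only if \eqref{discrete} holds. In this case $\lambda_1(\Omega)\to\infty$ for $|\Omega|\to0$.
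\end{lemma}

\begin{proof}
With the unitary Fourier transform we have $b(u)=\int\psi|\hat u|^2$. Thus, for $u\in\cD(\Omega)$,
$$
\psi_*(R)\int_{|\xi|\ge R}|\hat u|^2\,d\xi\le b(u),\qquad\int_{|\xi|<R}|\hat u|^2\,d\xi\le CR^N|\Omega|\,\|u\|_2^2.
$$
Under \eqref{discrete}, the first inequality gives compactness by the Kolmogorov--Riesz theorem, and both together give the last claim. Conversely, let $|\xi_n|\to\infty$ with $\psi(\xi_n)$ bounded, and let $0\neq\varphi\in C_c^\infty(\Omega)$. Since $\sqrt\psi$ is subadditive, $\varphi(x)\cos(\xi_n\cdot x)$ is bounded in $\cD(\Omega)$. It has no convergent subsequence in $L^2$.
\end{proof}

We apply the Feynman--Kac formula to $I+n1_{\R^N\setminus\Omega}$ and let $n\to\infty$. The monotone convergence theorem for forms \cite{Si} gives, for $g\in L^2(\R^N)$ and a.e.\ $x$,
\begin{equation}\label{FK}
e^{-tI_\Omega}g(x)=\E\big[g(x+X_t)\,;\ x+X_s\in\Omega\text{ for a.e. }s<t\big].
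\end{equation}
In particular, for $g\ge0$ this expression increases with $\Omega$ and is at most $\mu_t*g$.

Suppose now that $\Omega$ is bounded and $|\partial\Omega|=0$. Then we may replace $\Omega$ by $\overline\Omega$ in \eqref{FK} and, by right continuity, ``a.e.\ $s$'' by ``all $s$''. Let $\zeta$ be either the constant $1$ or an exponential random variable with mean $1$ independent of $X$. Put
$$
Y:=X_\zeta,\qquad\mathcal R:=\overline{\{X_s:0\le s<\zeta\}},\qquad F:=\bigcap_{z\in\mathcal R}(\overline\Omega-z),
$$
let $\mu$ be the law of $Y$, and define
$$
Tg(x):=\E[1_F(x)g(x+Y)],\qquad Pg(x):=\E\,g(x+Y).
$$
Then $T=e^{-I_\Omega}$ or $T=(1+I_\Omega)^{-1}$, respectively. In both cases $T$ is a self-adjoint contraction with $|Tg|\le P|g|$ and $b(Tg)\le\|g\|_2^2$, and the characteristic function of $\mu$ satisfies $0\le\hat\mu\le(1+\psi)^{-1}$. Moreover,
\begin{equation}\label{diff}
\delta_hTg=T\delta_hg+e_h,\qquad e_h(x):=\E[\delta_h1_F(x)\,g(x+h+Y)],\qquad|\delta_h1_F|\le1_{\Gamma_{|h|}(F)}.
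\end{equation}

\begin{lemma}
Let $M\ge1$ and $R>0$ be such that
\begin{equation}\label{gap}
\psi(\xi)\ge M\quad\text{for }|\xi|\ge R,
\end{equation}
and let $\Pi$ be the Fourier multiplier with symbol $1_{B_R}$. Then, as operators on $L^2(\R^N)$,
\begin{equation}\label{high}
\|T(1-\Pi)\|\le M^{-\frac12}\quad\text{and}\quad\|P^k(1-\Pi)\|\le M^{-k}.
\end{equation}
Moreover, there is $C=C(N,R)$ such that
\begin{equation}\label{smooth}
\|\omega_\rho*P^kg\|_{H^N(\R^N)}\le C(1+M^{-k}\rho^{-N})\|g\|_2\quad\text{for }0<\rho\le1,\ k\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
We have $M\|(1-\Pi)Tg\|_2^2\le b(Tg)\le\|g\|_2^2$, and the first bound follows by taking adjoints. The other two follow from Plancherel's theorem, since $\hat\mu\le1/M$ outside $B_R$ and $(1+|\xi|)^N|\hat\omega(\rho\xi)|\le C\rho^{-N}$.
\end{proof}

\section{Boundary layers}\label{layers}

The geometry of $\Omega$ enters the proof of boundedness only through the following two estimates. Here $M$ is as in \eqref{gap}, $a\in(0,1]$ and $A>0$.
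\begin{align}
\E\sup_{x\in\R^N}|\Gamma_r(F)\cap B_1(x)|&\le Ar^a&&\text{for }r>0,\label{H1}\\
\sup_{x\in\R^N}\E\,\mu^{*k}(\Gamma_r(F)-x)&\le A(r+M^{-k})^a&&\text{for }r>0,\ k\ge N+1.\label{H2}
\end{align}
The left-hand sides are bounded. So we may always decrease $a$, and it suffices to consider $r\le1$ in \eqref{H1} and $r+M^{-k}\le1$ in \eqref{H2}.

\begin{lemma}\label{rough}
Let $\Omega$ be a bounded open set satisfying (G1) or (G2). Then $|\partial\Omega|=0$, and there is $a=a(\Omega,\sigma)$ such that, whenever \eqref{gap} holds, \eqref{H1} and \eqref{H2} hold for some $A$.
\end{lemma}

\begin{proof}
We first show that, for some $a_0=a_0(\Omega,\sigma)\in(0,1]$,
\begin{equation}\label{vol}
\E|\Gamma_r(F)|\le Cr^{a_0}\quad\text{for }0<r\le2.
\end{equation}
Since $F\subset\overline\Omega$, we may assume $r\le1$. As $\mathcal R$ is compact, for each $x\in\partial F$ there is $z\in\mathcal R$ with $x+z\in\partial\Omega$.

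Assume (G1). Since $F\subset\overline\Omega-z$, every ball $B_s(x)$ with $x\in\partial F$ and $s\le1$ contains a ball of radius $\kappa s$ disjoint from $F$. Hence there is an integer $l=l(N,\kappa)$ such that, if a cube of side at most $1$ is divided into $l^N$ equal cubes, one of them misses $\partial F$. By induction, $\partial F$ is covered by $C(l^N-1)^n$ cubes of side $l^{-n}$. This proves \eqref{vol}. The same argument applies to $\partial\Omega$.

Assume (G2), and choose $d<N-\sigma$ such that the $r$-neighborhood of $\partial\Omega$ has measure at most $Cr^{N-d}$. Pruitt's inequality \cite{P} and \eqref{levy} give
$$
\PP\Big(\sup_{s\le t}|X_s|\ge r\Big)\le Ct\int\min\{1,|z|^2r^{-2}\}\,\nu(dz)\le Ctr^{-\sigma}.
$$
So the successive waiting times for a displacement of size $r$, which are independent, each exceed $cr^\sigma$ with probability at least $\frac12$. Therefore $\mathcal R$ is covered by closed balls of radius $r$ whose expected number is at most $Cr^{-\sigma}$. Since $\partial F\subset\partial\Omega-\mathcal R$, we get $\E|\Gamma_r(F)|\le Cr^{N-d-\sigma}$.

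Now \eqref{vol} implies \eqref{H1}. For \eqref{H2}, put $\rho=(r+M^{-k})^{1/N}\in[r,1]$. Then $1_{\Gamma_r(F)}\le\omega_\rho*1_{\Gamma_{2\rho}(F)}$ everywhere. By \eqref{smooth} and Sobolev's embedding, $\mu^{*k}(\Gamma_r(F)-x)\le C|\Gamma_{2\rho}(F)|^{1/2}$ for all $x$. Taking expectations, we obtain \eqref{H2} with $a=a_0/(2N)$.
\end{proof}

This argument loses a factor depending on the size of $\partial\Omega$. For convex sets we avoid the loss by decoupling. This technique is known from Littlewood--Offord theory, see Costello, Tao and Vu \cite{CTV} and, for sets in convex position, Fox, Kwan and Spink \cite{FKS}.

\begin{lemma}\label{convex}
Let $\Omega$ be bounded, open and convex, and let \eqref{gap} hold with $R=1$. Then \eqref{H1} and \eqref{H2} hold with $a$ and $A$ depending only on $N$.
\end{lemma}

\begin{proof}
We prove both bounds for every fixed compact convex set $F$. The set $\partial F\cap B_2(x)$ lies in the image of $\partial B_3(x)$ under the nearest point projection onto $F$, which is $1$-Lipschitz. So it is covered by $Cr^{1-N}$ balls of radius $r$, and \eqref{H1} follows.

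Let $n=N+1$ and $l=\lfloor k/n\rfloor\ge k/(2n)$. After conditioning on $k-nl$ of the steps and translating $F$, it remains to estimate
$$
p:=\PP(Y_1+\dots+Y_n\in\Gamma_r(F)),
$$
where the $Y_i$ are independent with law $\mu^{*l}$. Let $Y_i^0,Y_i^1$ be independent copies of $Y_i$. Applying the Cauchy--Schwarz inequality once in each variable, we find
$$
p^{2^n}\le\PP\big(Y_1^{j_1}+\dots+Y_n^{j_n}\in\Gamma_r(F)\text{ for all }j\in\{0,1\}^n\big).
$$
We claim that on this event one of the vectors $v_i=Y_i^1-Y_i^0$ lies within distance $2Nr$ of the span of at most $N-1$ of the others.

The $v_i$ are linearly dependent, and exchanging $Y_i^0$ with $Y_i^1$ only changes the sign of $v_i$. So in proving the claim we may assume $0\in\Sigma:=\conv\{v_1,\dots,v_n\}$. The point $z=\sum_iY_i^0$ is within distance $r$ of some $z'\in\partial F$. Let $e$ be an outer unit normal of $F$ at $z'$. Since $\dist(z+v_i,F)\le r$, we have $e\cdot v_i\le2r$ for all $i$. Hence the largest $t\ge0$ with $te\in\Sigma$ satisfies $t\le2r$. The point $te$ lies in a supporting hyperplane of $\Sigma$, so by Carath\'eodory's theorem it is a convex combination of at most $N$ of the $v_i$. One coefficient is at least $1/N$, and the claim follows.

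For every unit vector $e'$ and $s>0$, Esseen's concentration inequality \cite{E} and \eqref{gap} give
$$
\PP(|v_i\cdot e'|\le s)\le Cs\int_{-1/s}^{1/s}\hat\mu(te')^{2l}\,dt\le C(s+M^{-2l}).
$$
We use this conditionally on the other vectors, with $s=2Nr$ and $e'$ orthogonal to the span in the claim. Summing over the choices of indices yields $p^{2^n}\le C(r+M^{-k/n})$. This gives \eqref{H2} with $a=1/(n2^n)$.
\end{proof}

\section{On boundedness}\label{bdd}

All our upper bounds are derived from the following statement.

\begin{prop}\label{key}
Let $\Omega$ be bounded and open with $|\partial\Omega|=0$. Assume \eqref{gap}, \eqref{H1} and \eqref{H2}, and suppose that for some $\theta\in(0,1)$
\begin{equation}\label{theta}
\theta^{a/2}\le\tfrac18\quad\text{and}\quad M\ge\theta^{-N}.
\end{equation}
Let $w\ge0$ be bounded with compact support, and let $\cF$ be a subset of the closed unit ball of $L^2(\R^N)$. Suppose that for each $u\in\cF$ there are $g\in L^2(\R^N)$ and $v\in\cF$ such that
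\begin{equation}\label{family}
u=Tg,\qquad|g|\le2|v|+w,\qquad|\delta_hg|\le2|\delta_hv|+|h|^aw(1+|v|)\quad\text{for }|h|\le1.
\end{equation}
Then there is $C=C(N,a,A,R,\theta,w)$ such that, for all $u\in\cF$,
\begin{equation}\label{conclusion}
\|u\|_\infty\le C\qquad\text{and}\qquad\big\|P^k|\delta_hu|\big\|_\infty\le C\theta^{ak/2}\quad\text{for }k\ge0,\ |h|\le\theta^k.
\end{equation}
\end{prop}

\begin{proof}
Since $u$ is not yet known to be bounded, we work with a regularized norm. Fix an integer $J\ge N+1$, put $\eps=\theta^J$, and let
$$
\nn{G}^2:=\int_{\R^N}\sup_{y\in B_1(x)}\frac1{|B_\eps|}\int_{B_\eps(y)}G(z)^2\,dz\,dx.
$$
All constants below are independent of $J$. This norm is translation invariant and monotone in $|G|$. By Fubini's theorem and the local Sobolev embedding,
\begin{equation}\label{n1}
\nn G\le C\eps^{-\frac N2}\|G\|_2,\qquad\nn G\le C\|G\|_{H^N(\R^N)},\qquad\nn{P^kG}\le\nn{(P^k(G^2))^{1/2}}\le\nn G.
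\end{equation}
The integral of $G^2$ over $\Gamma_r(F)$ is at most the integral of its $\eps$-averages over $\Gamma_{r+\eps}(F)$. Averaging over unit balls, we get
\begin{equation}\label{n2}
\int_{\Gamma_r(F)}G^2\,dx\le C\sup_x|\Gamma_{r+\eps}(F)\cap B_1(x)|\,\nn G^2.
\end{equation}
Put
$$
S:=1+\sup_{u\in\cF}\nn u,\qquad d_k:=\sup\big\{\nn{P^k|\delta_hu|}\;:\;u\in\cF,\ |h|\le\theta^k\big\}.
$$
These numbers are finite by \eqref{n1}. Also $\nn w\le C$, so that $\nn g\le CS$ for $g$ as in \eqref{family}.

\emph{Step 1.} We show that
\begin{equation}\label{L2}
\|\delta_hu\|_2\le C\theta^{ak/2}S\quad\text{for }u\in\cF,\ |h|\le\theta^k,\ 0\le k\le J.
\end{equation}
We use \eqref{diff}. By Jensen's inequality, \eqref{n2} and \eqref{H1},
$$
\|e_h\|_2^2\le\E\int_{\Gamma_{|h|}(F)}g(x+h+Y)^2\,dx\le C\theta^{ak}S^2.
$$
Since $M\ge64$, we obtain from \eqref{high} and \eqref{family}
$$
\|T\delta_hg\|_2\le\tfrac18\|\delta_hg\|_2+R|h|\,\|g\|_2\le\tfrac14\|\delta_hv\|_2+C|h|^a.
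$$
Taking the supremum over $\cF$ and absorbing the first term proves \eqref{L2}.

\emph{Step 2.} We show that
\begin{equation}\label{dk}
d_k\le C\theta^{ak/2}S\quad\text{for }N+1\le k\le J.
\end{equation}
Splitting $G=\Pi G+(1-\Pi)G$ and using \eqref{n1}, \eqref{high} and \eqref{theta}, we find
$$
\nn{P^JG}\le C(1+M^{-J}\eps^{-\frac N2})\|G\|_2\le C\|G\|_2.
$$
Together with \eqref{L2}, this gives \eqref{dk} for $k=J$. Next, $|G|\le\omega_\rho*|G|+\int\omega_\rho(z)|\delta_zG|\,dz$. With $\rho=\theta^k$, it follows from \eqref{smooth}, \eqref{theta} and \eqref{n1} that
\begin{equation}\label{split}
\nn{P^k|G|}\le C\|G\|_2+\sup_{|z|\le\theta^k}\nn{P^k|\delta_zG|}.
\end{equation}
Let $N+1\le k<J$, $|h|\le\theta^k$, and let $u,g,v$ be as in \eqref{family}. By \eqref{diff},
$$
P^k|\delta_hu|\le2P^{k+1}|\delta_hv|+|h|^aP^{k+1}\big(w(1+|v|)\big)+P^k|e_h|.
$$
For the first term we use \eqref{split} with $k+1$ and $G=\delta_hv$. Since $|\delta_z\delta_hv|\le|\delta_zv|+|\delta_zv|(\cdot+h)$, we get from \eqref{L2}
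$$
\nn{P^{k+1}|\delta_hv|}\le C\theta^{ak/2}S+2d_{k+1}.
$$
The second term has norm at most $C\theta^{ak}S$. For the third, the Cauchy--Schwarz inequality and \eqref{H2} give
$$
P^k|e_h|(x)\le\E\int1_{\Gamma_{|h|}(F)}(x+y)\,|g(x+y+h+Y)|\,\mu^{*k}(dy)\le C\theta^{ak/2}\big(P^{k+1}(g^2)(x+h)\big)^{\frac12},
$$
so its norm is at most $C\theta^{ak/2}S$ by \eqref{n1}. Altogether,
$$
d_k\le4d_{k+1}+C\theta^{ak/2}S.
$$
Since $4\theta^{a/2}\le\frac12$, iterating this inequality up to the index $J$ proves \eqref{dk}.

\emph{Step 3.} By \eqref{family} we have $|u|\le2P|v|+Pw$. After $n$ iterations we find $v_n\in\cF$ with $\nn u\le2^n\nn{P^n|v_n|}+C2^n$. For $N+1\le n\le J$, the estimates \eqref{split} and \eqref{dk} now yield
$$
S\le2^n(C+d_n)\le C2^n+C4^{-n}S.
$$
We fix $n\ge N+1$ with $C4^{-n}\le\frac12$. Then $S$ is bounded independently of $J\ge n$. By Lebesgue's differentiation theorem, $\|G\|_\infty\le C\liminf_{J\to\infty}\nn G$. So the bound on $S$ and \eqref{dk} imply \eqref{conclusion}. For $k\le N$, the second estimate there follows from the first.
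\end{proof}

\begin{proof}[Proof of the boundedness in Theorem \ref{main}]
Dividing $\nu$ and $f$ by $L$, we may assume $L=1$. Let $\zeta$ be exponential. We choose, in this order, $a\le\alpha$ from Lemma \ref{rough}, $\theta$ and $M$ with \eqref{theta}, and $R$ with \eqref{gap}. The last choice is possible by \eqref{discrete}. Let $\eta\in C^{0,1}_c(\R^N)$ satisfy $0\le\eta\le1$ and $\eta=1$ in $\Omega$. With $\Lambda=1+\|u\|_2$, the equation reads
$$
u/\Lambda=Tg,\qquad g=\big(u+\eta f(\cdot,u)\big)/\Lambda.
$$
By the assumption on $f$, \eqref{family} holds for $\cF=\{u/\Lambda\}$, where $w$ is a multiple of the characteristic function of a ball and does not depend on $u$. So Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of \eqref{bern1}]
Take $a$ from Lemma \ref{convex}, choose $\theta$ such that
\begin{equation}\label{theta2}
\theta^{a(1-2\vartheta)/2}\le\tfrac18,
\end{equation}
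and put $M=\theta^{-N}$. Dividing $\nu$ by $\lambda$, we may assume $\lambda=1$. By John's theorem, the symmetric convex body $K$ lies in a centered open ellipsoid of measure at most $C(N)|K|$. Linear changes of variables preserve convexity, the class of symmetric L\'evy measures, and the quotient $\|u\|_\infty^2/(|K|\|u\|_2^2)$. So we may assume that the ellipsoid is $B_1$. Then \eqref{gap} holds with $R=1$, and $|K|\ge c(N)$.

Let $\zeta$ be exponential and let $\cF$ be the unit ball of $H_1$. For $u\in\cF$ we have $u=T(2v)$ with $v=\frac12(1+I_\Omega)u\in\cF$. The claim follows from Lemma \ref{convex} and Proposition \ref{key} with $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heat}]
We may assume $\|\eta\|_2\le1$ and, after rescaling time, $\lambda=\log2$. Let $\zeta=1$, and choose $a,\theta,M,R$ as in the proof of Theorem \ref{main}. Let $p$ be the orthogonal projection of $\eta$ onto $H_\lambda$. The functions $v_n=2^nT^n(\eta-p)$, $n\ge1$, satisfy $\|v_n\|_2\le1$. Let $\cF$ consist of the $v_n$ and the unit ball of $H_\lambda$. Then \eqref{family} holds, because $v_1=T(2\eta-2p)$, $v_{n+1}=T(2v_n)$, and $u=T(2v)$ with $v=\frac12e^{I_\Omega}u$ for $u\in H_\lambda$. Hence $p$ is bounded and $\|T^n(\eta-p)\|_\infty\le C2^{-n}$. The remaining times are covered since $e^{-tI_\Omega}$ is a contraction in $L^\infty$.
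\end{proof}

\section{On continuity of solutions}\label{cont}

In this section $\zeta$ is exponential, and
$$
q(r):=\sup\{\PP(y\in F)\;:\;\dist(y,\partial\Omega)\le r\}.
$$

\begin{lemma}\label{q}
Let $\Omega$ be bounded and open with $|\partial\Omega|=0$. Then the following hold.
\begin{enumerate}
\item $\E|\delta_h1_F(x)|\le2q(|h|)$ for all $x,h\in\R^N$.
\item If all boundary points are regular, then $q(r)\to0$ for $r\to0$.
\item If $\Omega$ is convex, then $q(r)\le C\psi_*(1/r)^{-1/2}$ with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau=\inf\{s:x+h+X_s\notin\overline\Omega\}$. If $x\in F$ and $x+h\notin F$, then $\tau<\zeta$, the point $x+X_\tau$ is within distance $|h|$ of $\partial\Omega$, and $x+X$ stays in $\overline\Omega$ during $[\tau,\zeta)$. By the strong Markov property and the lack of memory of $\zeta$, this has probability at most $q(|h|)$. The other case is symmetric.

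(2) Since $F$ is closed, $y\mapsto\PP(y\in F)$ is upper semicontinuous. It vanishes on the compact set $\partial\Omega$, which gives the claim.

(3) Let $e$ be an outer unit normal at a boundary point within distance $r$ of $y$. Then $y\in F$ implies $\Xi:=\sup_{s<\zeta}e\cdot X_s\le r$. The Baxter--Donsker formula (\cite{BD}, see \cite[(1.1)]{KMR}) states that
$$
\E\exp(-\Xi/r)=\exp\Big(-\frac1\pi\int_0^\infty\frac{\log(1+\psi(se/r))}{1+s^2}\,ds\Big).
$$
Since $\psi(n\xi)\le n^2\psi(\xi)$ for integers $n$, we have $\psi(se/r)\ge\frac14\min\{1,s^2\}\psi_*(1/r)$. So the right-hand side is at most $C\psi_*(1/r)^{-1/2}$, and we conclude by Markov's inequality.
\end{proof}

\begin{proof}[Proof of the continuity in Theorem \ref{main} and of \eqref{bern2}]
In the situation of Proposition \ref{key}, we get from \eqref{diff}, \eqref{conclusion} and Lemma \ref{q}(1) that $|\delta_hu|\le2P|\delta_hv|+C(q(|h|)+|h|^a)$ for $|h|\le1$. Iterating $k$ times and using \eqref{conclusion} again, we find
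\begin{equation}\label{modulus}
\|\delta_hu\|_\infty\le C2^k\big(q(|h|)+\theta^{ak/2}\big)\quad\text{for }|h|\le\theta^k.
\end{equation}
In Theorem \ref{main} we have $q(r)\to0$ by Lemma \ref{q}. Letting first $h\to0$ and then $k\to\infty$, we see that $u$ has a uniformly continuous representative.

For \eqref{bern2} we may assume $\lambda=R=\|u\|_2=1$ by scaling, and we take $\cF$, $\theta$ and $M$ as in the proof of \eqref{bern1}. Put $t=q(|h|)+|h|^{a/2}$. If $t\le1$, let $k$ be the largest integer with $\theta^{ak/2}\ge t$. Then $|h|\le\theta^k$, $\theta^{ak/2}\le Ct$, and $2^k\le t^{2\vartheta-1}$ by \eqref{theta2}. Thus \eqref{modulus} gives $\|\delta_hu\|_\infty\le Ct^{2\vartheta}$. For $t>1$ this bound follows from $\|u\|_\infty\le C$. Lemma \ref{q}(3) finishes the proof.
\end{proof}

We need the following consequence in the next section.

\begin{lemma}\label{ball}
Assume \eqref{discrete} and let $B$ be a ball. Then $\lambda_1(B)$ is simple, and it has a continuous eigenfunction which is positive in $B$.
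\end{lemma}

\begin{proof}
It suffices to show that a first eigenfunction $u$ has no zero in $B$. Since $b(|u|)\le b(u)$, also $v=|u|$ is a first eigenfunction. It is continuous, and so is $Tv$ by \eqref{diff} and Lemma \ref{q}. Hence $v=(1+\lambda_1)Tv$ everywhere.

Suppose $v(x)=0$ with $x\in B$, and let $z\in\supp\nu\setminus\{0\}$ with $x+z\in B$. With positive probability, $X$ makes before time $\zeta$ one jump arbitrarily close to $z$ and otherwise moves arbitrarily little. So $Tv(x)=0$ forces $v(x+z)=0$. For every $r>0$ the symmetric set $\supp\nu\cap B_r$ spans $\R^N$, since otherwise $\psi$ would be bounded on a line. With steps from this set we can therefore follow any segment in $B$ within distance $C(N)r$. Thus the zeros of $v$ are dense in $B$, a contradiction.
\end{proof}

\section{On unbounded eigenfunctions}\label{unbdd}

If statement (1) of Theorem \ref{char} fails, we attach to a small ball a sequence of sets of very small measure. They hardly change the first two eigenvalues, but from suitable starting points the process survives in them for an exceptionally long time.

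The first step is to isolate a singular part of $X$. We use the generalized characters of \v Sre\u\i der \cite{Sr}. The last part of the proof is a variant of the fact that a symmetric L\'evy process with absolutely continuous resolvent has densities, see \cite{H}.

\begin{lemma}\label{Z}
Assume \eqref{discrete} and $\lim_{t\to\infty}m(t)^{1/t}>0$. Then there are $\gamma\ge0$ and a symmetric L\'evy process $Z$ without Gaussian part such that the following hold.
\begin{enumerate}
\item The symbol of $Z$ satisfies \eqref{discrete}.
\item For every $t>0$, the law of $(Z_s)_{s\le t}$ is at most $e^{\gamma t}$ times the law of $(X_s)_{s\le t}$.
\item The measure $\int_0^\infty e^{-s}\,\PP(Z_s\in\cdot)\,ds$ is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the convolution algebra of complex measures modulo the closed ideal $L^1(\R^N)$. The class of $\mu_t$ has norm $m(t)$, so the class of $\mu_1$ has positive spectral radius. By Gelfand's theory there is a multiplicative linear functional $\Phi$ of norm one on the measures with $\Phi|_{L^1}=0$ and $\Phi(\mu_1)\ne0$. By duality there are Borel functions $\chi_t$ with $|\chi_t|\le1$ and
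$$
\Phi(g\mu_t)=\int g\chi_t\,d\mu_t\quad\text{for }g\in L^1(\mu_t).
$$
The function $\chi_t$ vanishes a.e.\ with respect to the absolutely continuous part of $\mu_t$. Applying $\Phi$ to $(g_1\mu_t)*(g_2\mu_s)$, which is absolutely continuous with respect to $\mu_{t+s}$, we see that $\chi_{t+s}(x+y)=\chi_t(x)\chi_s(y)$ for $\mu_t\otimes\mu_s$-a.e.\ $(x,y)$. Hence
$$
\mu_t'(dx):=|\chi_t(x)\chi_t(-x)|\,\mu_t(dx)
$$
defines a convolution semigroup of symmetric singular measures with $\mu_t'\le\mu_t$. Since $rs\ge r+s-1$ on $[0,1]^2$, the mass of $\mu'_{1/n}$ is at least $2|\Phi(\mu_1)|^{1/n}-1$, which is positive for large $n$. So $\mu_t'$ has mass $e^{-\gamma t}$ for some $\gamma\in[0,\infty)$.

The total variation of $\mu_t-e^{\gamma t}\mu_t'$ is at most $2(1-e^{-\gamma t})$. Thus the $e^{\gamma t}\mu_t'$ are the laws of a symmetric L\'evy process $Z$ whose symbol differs from $\psi$ by at most $2\gamma$. This gives (1) and excludes a Gaussian part. By independence of the increments, (2) holds for cylinder sets, and hence in general.

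For (3), let $Q_r$ be the semigroup of $Z$, and fix $t,\eps>0$. Choose a compact null set $E$ with $\PP(Z_{2t}\in E)\ge1-\eps$, and $g_n\in C_c^\infty(\R^N)$ with $g_n\ge1_E$ and $\|g_n\|_2\to0$. We have
$$
g_n^*:=\sup_{t\le r\le2t}Q_rg_n\le Q_tg_n+\int_t^{2t}|\partial_rQ_rg_n|\,dr,
$$
so $\|g_n^*\|_2\le2\|g_n\|_2$ by the spectral theorem. Hence $E'=\bigcap_n\{g_n^*\ge\frac12\}$ is a null set. For $s\le t$,
$$
1-\eps\le\E\,Q_{2t-s}1_E(Z_s)\le1-\tfrac12\PP(Z_s\notin E').
$$
So the measure in (3) gives mass at most $2\eps+e^{-t}$ to the complement of $E'$. Since $t$ and $\eps$ were arbitrary, it is singular.
\end{proof}

\begin{lemma}\label{trap}
Let $Z$ and $\gamma$ be as in Lemma \ref{Z}, let $\beta$ be the first Dirichlet eigenvalue of $Z$ in $B_1$, and let $\rho\in(0,1)$. There is $c>0$ such that for every large $n$ there are $t\ge n$, an open set $V_n\subset B_3$ with $|V_n|\le e^{-n}$, and a function $g\ge0$ vanishing outside $B_{2\rho}$ with the following properties.
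\begin{enumerate}
\item $\|g\|_1\ge ce^{-(\beta+1)t}$ and $\|g\|_2\le e^{t+1}$.
\item If $\Omega\supset V_n\cup B_{2\rho}$ is open and $u\ge0$ is an eigenfunction of $I_\Omega$ with eigenvalue $\lambda\ge\gamma$, then $\langle g,u\rangle\le2e^{(\gamma-\lambda)t}\|u\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps\in(0,\frac12)$, let $\PP_\eps$ refer to $Z$ started with density $\omega_\eps$, and let $\E^x$ refer to $Z$ started at $x$. The function $W=\int_0^\infty e^{-s}Q_s\omega_\eps\,ds$ is continuous with integral $1$. So $U=\{W>e^n\}$ is open and $|U|\le e^{-n}$. Let $\tau$ and $\tau'$ be the first exit times of $Z$ from $U$ and from $\overline{B_1}$.

The resolvents of $Z$ and of $Z$ killed at $\tau$ are symmetric, the latter by Hunt's switching identity \cite[Section II.1]{B}. Subtracting them, we find for every Borel set $E$
\begin{equation}\label{after}
\E_\eps\int_\tau^\infty e^{-s}1_E(Z_s)\,ds=\int_E\E^x[e^{-\tau}W(Z_\tau)]\,dx\le\int_E\min\{W,e^n\}\,dx.
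\end{equation}
Since $W$ is the mollification of a singular probability measure, $\int\min\{W,e^n\}\,dx\to0$ for $\eps\to0$. Taking $E=\R^N$, we conclude that
\begin{equation}\label{late}
\PP_\eps(\tau<n)\to0\quad\text{for }\eps\to0.
\end{equation}

Let $v$ be the positive first eigenfunction of $Z$ in $B_1$ from Lemma \ref{ball}, and let $c_0=\min_{\overline{B_{1/2}}}v$. By \eqref{FK}, and since $Z_s$ has a density under $\PP_\eps$, the process $\mathcal M_s=e^{\beta s}v(Z_s)1_{\{s<\tau'\}}$ is a right continuous martingale. For large $n$, the first eigenvalue of $Z$ in $U\cap B_2$ exceeds $\beta$ by Lemma \ref{basic}. Hence $\E_\eps[\mathcal M_s;\,s<\tau]\to0$ for $s\to\infty$, and optional stopping gives
$$
\E_\eps[e^{\beta\tau}v(Z_\tau);\ \tau<\tau']=\langle\omega_\eps,v\rangle\ge c_0.
$$
By \eqref{late}, we can fix $\eps$ such that $\{\tau<n\}$ contributes at most $c_0/2$. For large $n$ there is then an integer $t\ge n$ with
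$$
\PP_\eps(t\le\tau<t+1,\ \tau<\tau')\ge e^{-(\beta+1)t},
$$
since otherwise $\{\tau\ge n\}$ would contribute at most $Ce^{-n}$.

Choose $s_0\in(0,1]$ such that $\sup_{s\le s_0}|Z_s-Z_0|<\rho$ with probability at least $\frac12$. Covering $\overline{B_1}$ by finitely many balls of radius $\rho$ and using the strong Markov property, we find $y\in\overline{B_1}$ such that the event
$$
\mathcal A=\Big\{t\le\tau<t+1,\ \tau<\tau',\ |Z_\tau-y|<\rho,\ \sup_{s\le s_0}|Z_{\tau+s}-Z_\tau|<\rho\Big\}
$$
has probability at least $c(N,\rho)e^{-(\beta+1)t}$. Put $V_n=(U\cap B_2)-y$, and define $g$ by
$$
\int_Eg\,dx=\E_\eps\Big[1_{\mathcal A}\int_\tau^{\tau+s_0}1_E(Z_s-y)\,ds\Big].
$$
By \eqref{after}, this density exists and $g\le e^{t+2}e^n\le e^{2t+2}$. It vanishes outside $B_{2\rho}$, and $\|g\|_1=s_0\PP_\eps(\mathcal A)\le1$. This proves (1).

On $\mathcal A$, the path $Z-y$ stays in $V_n\cup B_{2\rho}$ up to time $\tau+s_0$. By Lemma \ref{Z}(2) and \eqref{FK},
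$$
\langle g,u\rangle\le\int_t^{t+2}\E_\eps[u(Z_s-y);\ Z_r-y\in\Omega\text{ for all }r\le s]\,ds\le\int_t^{t+2}e^{\gamma s}\|e^{-sI_\Omega}u\|_\infty\,ds,
$$
and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
For $v,\varphi\in\cD(\R^N)$ we have
$$
\frac{d}{dt}\,e^{\lambda t}\langle v,\mu_t*\varphi\rangle=e^{\lambda t}\big(\lambda\langle v,\mu_t*\varphi\rangle-b(v,\mu_t*\varphi)\big).
$$
So the inequality in statement (2) is equivalent to
\begin{equation}\label{sub}
v\le e^{\lambda t}\mu_t*v\quad\text{for all }t>0.
\end{equation}
By \eqref{FK}, the modulus of an eigenfunction satisfies \eqref{sub}. Thus (2) implies (3).

That (1) implies (2) is a semigroup version of the $\delta$-decomposition. Choose $t$ with $e^{\lambda t}m(t)<\frac12$. Then $e^{\lambda t}\mu_t=p\,dx+\pi$ with $0\le p\in L^2(\R^N)$ and a positive measure $\pi$ of mass at most $\frac12$. By \eqref{sub}, $v\le\|p\|_2\|v\|_2+\pi*v$. We iterate this inequality. Since $\pi^{*n}*v\to0$ in $L^2$, we obtain $v\le2\|p\|_2\|v\|_2$.

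It remains to construct $\Omega$ if (1) fails. Let $\gamma$ and $\beta$ be as in Lemma \ref{trap}. By Lemma \ref{basic} there is $\rho\in(0,1)$ such that $\Omega_0=B_{3\rho}$ satisfies
$$
\lambda_0:=\lambda_1(\Omega_0)\ge\beta+\gamma+3.
$$
Let $u_0$ be the normalized positive first eigenfunction of $\Omega_0$. By Lemma \ref{ball}, we have $\inf_{B_{2\rho}}u_0>0$ and $d:=\frac12(\lambda_2(\Omega_0)-\lambda_0)>0$. Put $\ell=(\beta+3)/d$. If $\Omega$ is open, $\Omega_0\subset\Omega\subset B_3$, and $|\Omega\setminus\Omega_0|$ is small enough, then
\begin{equation}\label{stable}
\lambda_0-\frac1{\ell+1}\le\lambda_1(\Omega)\le\lambda_0\quad\text{and}\quad\lambda_2(\Omega)\ge\lambda_0+d.
\end{equation}
Indeed, $\lambda_i(\Omega)\le\lambda_i(\Omega_0)$. So if $|\Omega\setminus\Omega_0|\to0$, Lemma \ref{basic} shows that the first two eigenfunctions converge in $L^2$, along a subsequence, to orthonormal functions in $\cD(\Omega_0)$. Then \eqref{stable} follows from the lower semicontinuity of $b$ and the min-max principle.

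Let $\Omega=\Omega_0\cup O\cup\bigcup_{n\ge n_0}V_n$. Here $O=\emptyset$ if $N=1$. If $N\ge2$, then $O\subset B_3$ is a union of thin open neighborhoods of the segments from $0$ to a dense sequence of points of $B_3$. Being connected and dense, $O$ makes $\Omega$ connected. We take $n_0$ so large and $|O|$ so small that \eqref{stable} holds. Then $\lambda=\lambda_1(\Omega)$ is simple, with a normalized eigenfunction $u\ge0$.

For $n\ge n_0$, let $t$ and $g$ be given by Lemma \ref{trap}, and put $s=\ell t$. By \eqref{FK} and the spectral theorem,
$$
e^{-\lambda_0s}\langle g,u_0\rangle\le\langle g,e^{-sI_\Omega}u_0\rangle\le e^{-\lambda s}\langle g,u\rangle+e^{-(\lambda_0+d)s}\|g\|_2.
$$
Note that $(\lambda_0-\lambda)\ell+\gamma-\lambda\le1+\gamma-\lambda_0\le-(\beta+2)$ and $ds=(\beta+3)t$. Multiplying by $e^{\lambda_0s}$ and using Lemma \ref{trap}, we arrive at
$$
c'e^{-(\beta+1)t}\le\big(2\|u\|_\infty+e\big)\,e^{-(\beta+2)t}
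$$
with $c'>0$ independent of $n$. Since $t\ge n$ is arbitrarily large, $u$ is unbounded.
\end{proof}

\appendix

\section{An example}

\begin{lemma}
There is a purely atomic symmetric measure $\nu$ satisfying \eqref{levy} for all $\sigma>0$ such that $\psi(\xi)\asymp\log\log|\xi|$ for large $|\xi|$ and all $\mu_t$ are singular.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be independent and uniformly distributed in $B_1$, and choose $R_0$ with $\E\cos(\xi\cdot z_1)\le\frac18$ for $|\xi|\ge R_0$. For such $\xi$, Hoeffding's inequality shows that the average $\frac1n\sum_i\cos(\xi\cdot z_i)$ exceeds $\frac14$ with probability at most $e^{-n/128}$. This average is $1$-Lipschitz in $\xi$. A union bound over a $\frac14$-net therefore gives, for every $k\ge1$, a symmetric probability measure $\pi_k$ on $B_1\setminus\{0\}$ with at most $C4^k$ atoms such that
$$
\int\cos(\xi\cdot z)\,\pi_k(dz)\le\tfrac12\quad\text{for }R_0\le|\xi|\le\exp(4^k).
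$$
Let $\eps_k=\exp(-2^k)$, let $\nu_k$ be the image of $\pi_k$ under $z\mapsto\eps_kz$, and put $\nu=\sum_k\nu_k$. Then \eqref{levy} holds for all $\sigma>0$.

Let $\exp(2^l)\le|\xi|<\exp(2^{l+1})$ with $l$ large. Each $k$ with $\frac{l+1}2\le k\le l-1$ contributes at least $\frac12$ to $\psi(\xi)$. Each $k\le l+1$ contributes at most $2$, and the remaining ones contribute at most $C$ in total. So $\psi(\xi)\asymp l$.

Fix $t>0$. With probability at least $1-t/k$, the measures $\nu_1,\dots,\nu_k$ produce at most $k^2$ jumps up to time $t$. The sum of these jumps then lies in a fixed set of at most $\exp(Ck^3)$ points. The other jumps have expected total length at most $2t\eps_k^2$. Hence $\mu_t$ gives mass at least $1-t/k-2t\eps_k$ to a set of measure at most $C\exp(Ck^3)\eps_k^N$. Letting $k\to\infty$ shows that $\mu_t$ is singular.
\end{proof}

\end{document}
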